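\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\par\nobreak\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ch}{\mathcal{CH}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pd}{\partial}
\newcommand{\pr}[1]{\langle#1\rangle}
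\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hess}{Hess}

\title[Optimal estimates for CMC hypersurfaces in $\hyp^{n,1}$]{Optimal curvature estimates for constant mean curvature hypersurfaces in Anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to an absolute factor, how large the traceless shape operator of a properly embedded spacelike hypersurface of constant mean curvature $H$ in $\hyp^{n,1}$ can be when its $H$-shifted convex hull has width at most $\omega$. The answer is $(1+H^2/n^2)(\sqrt n\,\omega+|H|\omega^2)$, for all $n$, $H$ and all possible $\omega$. As applications, we obtain a quantitative criterion for negative sectional curvature, and a bound on the dilatation of landslides whose constant does not depend on the angle. We also prove that some hypothesis is needed for negative curvature: for every $n\ge3$ and every $H$ there are examples, even cocompact ones, with planes of positive sectional curvature.
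\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\hyp^{n,1}$, $n\ge2$, be the Anti-de Sitter space, the Lorentzian space form of dimension $n+1$ and curvature $-1$. Its conformal boundary is $\sph^{n-1}\times\sph^1$. A subset $\Lambda$ of this boundary is \emph{admissible} if it is the graph of a $1$-Lipschitz map $\sph^{n-1}\to\sph^1$ and contains no pair of antipodal points. By an \emph{$H$-hypersurface} we mean a properly embedded spacelike hypersurface whose shape operator $B$ has constant trace $H$. These hypersurfaces are classified by their boundaries.

\begin{thm*}[{\cite[Theorems A and B]{Tre23}}]
For each $H\in\R$, each admissible $\Lambda$ bounds exactly one $H$-hypersurface $\Sigma$, and $\Sigma$ is complete.
\end{thm*}

The \emph{$H$-shifted convex hull} $\ch_H(\Lambda)$ of \cite{Tre25} is the region cut out by the umbilical $H$-hypersurfaces which leave $\Lambda$ on one side. Its \emph{width} $\omega_H(\Lambda)$ is the supremum of the lengths of the timelike curves it contains. Throughout the paper we write
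\[h=H/n=\tan\delta,\qquad \rho=\cos\delta=(1+h^2)^{-1/2},\qquad B_0=B-h\,\Id,\]
with $|\delta|<\pi/2$. We denote the principal curvatures by $\lambda_1\ge\dots\ge\lambda_n$ and the operator norm by $\|\cdot\|$. One always has $\omega_H\le\pi/2-|\delta|$. A constant is \emph{absolute} if it depends on nothing, not even on $n$.

\subsection{Historical background}
Bounds on $B$ that are independent of $\Lambda$ were found by Ishihara \cite{Ish88} for $H=0$ and by Ki, Kim and Nakagawa \cite{KKN91} in general. For maximal surfaces in $\hyp^{2,1}$, Bonsante and Schlenker \cite{BS10} related the curvature to the width, and Seppi \cite{Sep19} proved that the first is bounded linearly by the second. Trebeschi extended Seppi's estimate to all $n$ and $H$. The main theorem of \cite{Tre25} states that
\begin{equation}\label{eq:old}
\|B_0\|_{C^0(\Sigma)}\le C_L\sin\omega_K(\Lambda)\qquad\text{for }0\le K\le H\le L.
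\end{equation}
The constant comes from a compactness argument and Schauder estimates, which give no information on how it depends on $L$ and $n$. To our knowledge, \eqref{eq:old} is the best estimate of this kind available so far.

\subsection{Upper bound}
Our main result gives the correct dependence on all three parameters.

\begin{thmx}\label{thm:main}
There is an absolute constant $C$ such that every $H$-hypersurface $\Sigma$ of $\hyp^{n,1}$ satisfies
\[\|B_0\|_{C^0(\Sigma)}\le\sup_\Sigma(\lambda_1-\lambda_n)\le C\Big(1+\frac{H^2}{n^2}\Big)\big(\sqrt n\,\omega+|H|\,\omega^2\big),\]
where $\omega=\omega_H(\pd_\infty\Sigma)$.
\end{thmx}

\begin{thmx}\label{thm:sharp}
For every $n\ge2$, $H\in\R$ and $\omega\in(0,\pi/2-|\delta|]$, there is an $H$-hypersurface $\Sigma$ of $\hyp^{n,1}$ with $\omega_H(\pd_\infty\Sigma)\le\omega$ and
\[\|B_0\|_{C^0(\Sigma)}\ge\frac1{512}\Big(1+\frac{H^2}{n^2}\Big)\big(\sqrt n\,\omega+|H|\,\omega^2\big).\]
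\end{thmx}

We have $\omega_H\le\omega_K$ for $0\le K\le H$, and $|H|\rho$ is comparable to $\min\{|H|,n\}$. Hence the best constant in \eqref{eq:old} is, up to absolute factors,
\[C_L\asymp(1+L^2/n^2)\big(\sqrt n+\min\{L,n\}\big).\]
We do not determine the best value of $C$. For maximal hypersurfaces we give a numerical constant.

\begin{thmx}\label{thm:max}
If $H=0$, then $\lambda_1-\lambda_n\le\sqrt{6n+10}\;\omega_0(\pd_\infty\Sigma)$ everywhere on $\Sigma$.
\end{thmx}

\subsection{Sectional curvature}
It is shown in \cite{Tre25} that $\Sigma$ is negatively curved when its width is below an unspecified threshold depending on $n$ and $H$. We make the threshold quantitative.

\begin{corx}\label{cor:neg}
There is an absolute constant $c>0$ such that $\omega_H\le c\rho/\sqrt n$ implies $K_\Sigma\le-\frac12(1+h^2)$. If $H=0$, then $K_\Sigma\le-1+\frac{3n+5}{2}\,\omega_0^2$.
\end{corx}

For $n=2$ all $H$-hypersurfaces are non-positively curved. In higher dimension, Moriani and Trebeschi \cite{MT24} proved that maximal hypersurfaces have non-positive Ricci curvature, and proposed that the sectional curvature is non-positive as well. The question is raised for all $H$ in \cite[\S1.4]{Tre25}, mainly in view of cocompact quotients, and the maximal case is recorded as open in \cite[Remark 1.29]{Lem26}. The answer is negative.

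\begin{thmx}\label{thm:pos}
Let $n\ge3$ and $H\in\R$.
\begin{enumerate}
\item There is a non-empty open set of admissible boundaries whose $H$-hypersurfaces have a tangent plane of positive sectional curvature.
\item There is a globally hyperbolic Anti-de Sitter manifold of dimension $n+1$ with a compact Cauchy hypersurface of constant mean curvature $H$ that has a tangent plane of positive sectional curvature.
\end{enumerate}
\end{thmx}

\subsection{Teichm\"uller theory}
A quasi-symmetric homeomorphism $\phi$ of the circle extends to a $\vartheta$-landslide $\Phi_\vartheta$ of $\hyp^2$ for each $\vartheta\in(0,\pi)$ \cite{BS18}. In \cite[\S1.6]{Tre25}, the maximal dilatation $\mathcal K(\Phi_\vartheta)$ is estimated by the cross-ratio norm $\|\phi\|_{cr}$ when the latter is small and $\vartheta$ stays in a compact interval, with constants depending on that interval.

\begin{corx}\label{cor:land}
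There are absolute constants $Q,\eta>0$ such that $\ln\mathcal K(\Phi_\vartheta)\le Q\|\phi\|_{cr}$ for all $\vartheta\in(0,\pi)$ and all $\phi$ with $\|\phi\|_{cr}\le\eta\sin\vartheta$.
\end{corx}

\subsection{Sketch of the proofs}
We take the convex hull of $\Sigma$ in the vector space $\R^{n,2}$, and slice it by the quadrics $\pr{y,y}=-1-r^2$. Let $W(r)$ be the timelike angular diameter of the slice. It is bounded by twice the width, and its second derivative at $r=0$ bounds $\lambda_1-\lambda_n$. A maximum principle shows that $W$ satisfies three ordinary differential inequalities in the viscosity sense. Each of them is effective in its own range of $r$, and together they carry the bound from large $r$ down to $r=0$.

The method belongs to the family of multi-point maximum principles. We borrow the idea of moving all contact points of a convex envelope at once from Korevaar \cite{Kor83} and Alvarez, Lasry and Lions \cite{ALL97}. The gain obtained by moving them away from each other is familiar from the estimates surveyed in \cite{And15}.

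For Theorem~\ref{thm:pos} we perturb the product $\hyp^{n-1}\times\hyp^1$, whose mixed planes are flat. The compact examples are then produced by the folding construction of Monclair, Schlenker and Tholozan \cite{MST23}.

\subsection{Organization of the paper}
Section~\ref{sec:prel} collects known facts and two a priori bounds. Section~\ref{sec:hull} studies the convex hull in $\R^{n,2}$. Theorems~\ref{thm:main} and~\ref{thm:max} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Sections~\ref{sec:sect} and~\ref{sec:teich} treat sectional curvature and landslides.

\section{Preliminaries}\label{sec:prel}
\subsection{Anti-de Sitter geometry}
Let $\R^{n,2}$ have basis $e_1,\dots,e_{n+2}$ and bilinear form
\[\pr{x,y}=x_1y_1+\dots+x_ny_n-x_{n+1}y_{n+1}-x_{n+2}y_{n+2},\]
so that $\hyp^{n,1}=\{\pr{x,x}=-1\}$. For timelike $y$ we put $|y|=\sqrt{-\pr{y,y}}$. Boundary points are the null rays through $(\zeta,\cos t,\sin t)$, $\zeta\in\sph^{n-1}$, and we also view $\Lambda$ as a cone of non-zero null vectors. Causal statements refer to the universal cover. There, entire achronal hypersurfaces are graphs of $1$-Lipschitz functions on a closed hemisphere, and convergence means uniform convergence of these functions.

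The space of oriented negative definite planes has two components. We call \emph{positive} the one containing the pairs $(x,v)$ with $v$ timelike and future-directed at $x$. In such a plane, $J$ denotes the positive quarter turn.

Let $\Sigma$ be an $H$-hypersurface with boundary $\Lambda$, metric $g$ and future unit normal $N$. Our conventions are $dN=B$ and $\nabla^2x=g\,x+g(B\cdot,\cdot)N$. Reversing time changes the sign of $H$, so \emph{we assume $H\ge0$ until the end of Section~\ref{sec:sharp}}. We use the following facts from \cite{Tre23}, recalled in \cite[\S2]{Tre25}.
\begin{itemize}
\item[(P1)] If $x\ne x'$ lie in $\Sigma$ and $\xi\in\Lambda$, then $-\pr{x,x'}>1$ and $\pr{x,\xi}<0$.
\item[(P2)] If the boundary of one $H$-hypersurface lies weakly in the past of that of another, the same holds for the hypersurfaces.
\item[(P3)] If admissible boundaries converge to an admissible boundary, their $H$-hypersurfaces converge, smoothly on compact sets.
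\end{itemize}
Moreover, the isometry group acts cocompactly on pointed $H$-hypersurfaces \cite[\S2]{MT24}.

\subsection{The shifted convex hull}
The invisible domain of $\Lambda$ is
\[\Omega=\{q\in\hyp^{n,1}:\pr{q,\xi}<0\text{ for all }\xi\in\Lambda\}.\]
It is convex. Let $\pd_-\Omega$ and $\pd_+\Omega$ be its past and future boundaries, and let $\tau_\pm$ be the Lorentzian distance from $\pd_\pm\Omega$. The umbilical $H$-hypersurfaces bounding $\ch_H(\Lambda)$ are the distance spheres of radius $\pi/2\pm\delta$ about points of $\pd_\pm\Omega$; see \cite[\S3.2]{Tre25}. Thus $q\in\Omega$ lies in $\ch_H(\Lambda)$ if and only if $\tau_-(q)\le\pi/2-\delta$ and $\tau_+(q)\le\pi/2+\delta$. These two conditions are respectively equivalent to
\begin{equation}\label{eq:hull}
-\pr{q,e}\ge\sin\delta\quad\forall e\in\pd_-\Omega,\qquad -\pr{q,e'}\ge-\sin\delta\quad\forall e'\in\pd_+\Omega.
\end{equation}
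By \cite[\S\S3.2--3.3]{Tre25}, $\Sigma\subseteq\ch_H(\Lambda)$ and $\omega_H\le\omega_0$. We also need the following property of the cosmological time \cite[Proposition 6.19]{BB09}, which holds in every dimension \cite{BS10}.
\begin{itemize}
\item[(P4)] Every $q\in\Omega$ with $\tau_-(q)<\pi/2$ lies on a future-directed unit speed geodesic $\gamma$ with $\gamma(0)\in\pd_-\Omega$, such that $\gamma(t)\in\Omega$ and $\tau_-(\gamma(t))=t$ for $0<t<\pi/2$.
\end{itemize}

\subsection{A priori bounds}
For $H=0$, the next lemma is the Ricci bound of \cite{MT24}.

\begin{lem}\label{lem:ric}
Every principal curvature satisfies $\lambda^2-H\lambda\le n-1$. In particular $\lambda_1-\lambda_n\le H+2\sqrt n$, and $\lambda_n\ge-1/h$ if $h>0$.
\end{lem}
\begin{proof}
We show, for $H$ of either sign, that $\lambda_n$ is at least the negative root of $\lambda^2-H\lambda=n-1$. Reversing time then bounds $\lambda_1$. By cocompactness, the infimum $\lambda$ of $\lambda_n$ over all pointed $H$-hypersurfaces is attained. We may assume $\lambda<\min\{0,h\}$. At the minimum point, Simons' identity and the concavity of each summand in $\lambda_j$ give
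\[0\le(\Delta B)_{nn}=\sum_{j<n}(1+\lambda\lambda_j)(\lambda_j-\lambda)\le(n-1)(1+\lambda\mu)(\mu-\lambda),\]
where $\mu=(H-\lambda)/(n-1)>\lambda$. Hence $1+\lambda\mu\ge0$, which is the claim.
\end{proof}

\begin{lem}\label{lem:semi}
If $B\ge-\nu\,\Id$, then $-\pr{x,N_a}+\nu(-\pr{x,a}-1)\ge0$ for all $x,a\in\Sigma$.
\end{lem}
\begin{proof}
Fix $x$ and call the left-hand side $\varphi(a)$. The function $f(a)=-\pr{x,a}$ is proper. At a critical point $a$ we have $x\in\operatorname{Span}(a,N_a)$, so $f(a)\le1$ and $a=x$ by (P1). Thus the downward gradient lines of $f$ all converge to $x$. Since $\nabla\varphi=(B+\nu)\nabla f$, the function $\varphi$ does not increase along them, and $\varphi(x)=0$.
\end{proof}

\section{Convexity in $\R^{n,2}$}\label{sec:hull}
Let $\cC$ be the closed convex hull of $\Sigma$ in the vector space $\R^{n,2}$.

\subsection{Definition and properties}
\begin{lem}\label{lem:rep}
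The set $\cC$ consists of the vectors
\begin{equation}\label{eq:rep}
y=\sum_i\alpha_ia_i+\xi,\qquad a_i\in\Sigma,\quad\alpha_i>0,\quad\sum_i\alpha_i=1,
\end{equation}
where the sum is finite and $\xi$ is a finite, possibly empty, sum of vectors of $\Lambda$. If $\Sigma_j\to\Sigma$, then every point of $\cC$ is a limit of points of $\cC_j$, and every such limit lies in $\cC$.
\end{lem}
\begin{proof}
A vector of $\Lambda$ is a limit of vectors $\varepsilon_jx_j$ with $x_j\in\Sigma$ and $\varepsilon_j\searrow0$. So the vectors \eqref{eq:rep} lie in $\cC$. Clearly, points of $\cC$ are limits of points of $\cC_j$.

Conversely, by Carath\'eodory's theorem a limit $y$ of points of $\cC_j$ is a limit of convex combinations $\sum_{i=1}^{n+3}\alpha_i^ja_i^j$ with $a_i^j\in\Sigma_j$. Fix $p\in\Sigma$. By (P1) and compactness of the set of rays through $\Sigma\cup\Lambda$, the form $-\pr{p,\cdot}$ dominates a fixed multiple of the Euclidean norm on $\Sigma_j$ for large $j$. So each term $\alpha_i^ja_i^j$ is bounded. Along a subsequence, either $a_i^j$ converges in $\Sigma$, or $\alpha_i^j\to0$ and the term converges in $\Lambda\cup\{0\}$. Hence $y$ has the form \eqref{eq:rep}. The constant sequence $\Sigma_j=\Sigma$ gives the first assertion.
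\end{proof}

By (P1), $-\pr{y,y'}\ge1$ and $y/|y|\in\Omega$ for all $y,y'\in\cC$. Adding a vector of $\Lambda$ to $y$ keeps it in $\cC$ and increases $|y|$ to first order. From now on we write
\[P=\sqrt{1+r^2}.\]

The next lemma is the only place in Sections~\ref{sec:hull} and~\ref{sec:upper} where the mean curvature equation is used directly.

\begin{lem}\label{lem:key}
Let $y\in\cC$ satisfy $|y|=P$ with $r>0$, and let $\Pi\ni y$ be a negative definite plane. For $t\in\R$ put
\[E=(Jy-ty)/P^2,\qquad X=(y+tJy)/P,\]
so that $\pr{y,E}=t$ and $E^\perp=\Pi^\perp\oplus\R X$. Suppose that for some $\varepsilon=\pm1$ the form $\varepsilon\pr{\cdot,E}$ attains its minimum on $\cC$ at $y$. Then:
\begin{enumerate}
\item $r|t|<1$, and $E=\sigma N_{a_i}-ta_i$ for each $a_i$ in \eqref{eq:rep}, where $\sigma=\sqrt{1-r^2t^2}/P$.
\item There is a smooth map $Y$ from a neighbourhood of $0$ in $E^\perp$ into $\cC$, with $Y(0)=y$ and $dY_0=\Id$, such that the quadratic form $\cM=\varepsilon\pr{d^2Y_0,E}$ is non-negative and
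\begin{equation}\label{eq:trace}
\tr_{\Pi^\perp}\cM+r^2\cM(X)\le\varepsilon\,n(t-h\sigma).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Minimality forces $\pr{a_i,E}=t$ and $\pr{\xi,E}=0$. So $a=a_i$ is a critical point of $\pr{\cdot,E}$ on $\Sigma$, and $E=\sigma_aN_a-ta$ with $\sigma_a^2=|E|^2-t^2=(1-r^2t^2)/P^2$. Let primes denote orthogonal projection to $E^\perp$, which has signature $(n,1)$. Since $y\ne a$, (P1) gives $\pr{a,y}<-1$, and therefore
\[\pr{a',y'}<\pr{a',a'}=-\sigma_a^2/|E|^2.\]
Thus $a'\ne0$, so $\sigma_a\ne0$, and $a',y'$ lie in the same timelike cone. The pairs $(a,E)$ and $(y,E)$ then have the same orientation, which gives $\sigma_a>0$. This proves (1).

The space $T_{a_i}\Sigma=E^\perp\cap a_i^\perp$ is a hyperplane of $E^\perp$, transverse to $a_i-y\in E^\perp$. Decompose $w\in E^\perp$ as $w=\pi_iw+c_i(w)(a_i-y)$ with $\pi_iw\in T_{a_i}\Sigma$. Using the exponential map of $\Sigma$, set
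\[Y(w)=\frac{\sum_i\alpha_i(1+c_i(w))\exp_{a_i}(\pi_iw)+\xi}{\sum_i\alpha_i(1+c_i(w))}.\]
Then $Y(w)\in\cC$ for small $w$, and $dY_0(w)=\sum_i\alpha_i\big(\pi_iw+c_i(w)(a_i-y)\big)=w$. The Hessian of $\pr{\cdot,E}$ at $a_i$ is $t\,\Id-\sigma B$, so
\[\cM(w)=\varepsilon\sum_i\alpha_i\,g\big((t\,\Id-\sigma B_{a_i})\pi_iw,\pi_iw\big).\]
This is non-negative by minimality.

Let $G$ be the inverse metric of $E^\perp$, viewed as a symmetric tensor, and let $k=|a_i'|^2=(1-r^2t^2)/(1+t^2)$. The inverse metric of $T_{a_i}\Sigma$ is $G+a_i'\otimes a_i'/k$, and it is fixed by $\pi_i$. Since $\pi_ia_i'=\pi_iy'$, it is also the image under $\pi_i$ of $G+y'\otimes y'/k$. Now $y'$ is parallel to $X$, $|X|^2=1+t^2$ and $|y'|^2=k+r^2$. Hence
\[G+\frac{y'\otimes y'}{k}=G_{\Pi^\perp}+\frac{r^2}{1-r^2t^2}\,X\otimes X.\]
Contracting with $\cM$ gives $\tr_{\Pi^\perp}\cM+\frac{r^2}{1-r^2t^2}\cM(X)=\varepsilon(nt-\sigma H)$, and \eqref{eq:trace} follows.
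\end{proof}

\subsection{Width}
For $y_1,y_2\in\cC$ with $-\pr{y_1,y_2}\le|y_1||y_2|$, define $\theta(y_1,y_2)\in[0,\pi/2)$ by $\cos\theta=-\pr{y_1,y_2}/(|y_1||y_2|)$. If $\theta>0$, the two vectors span a negative definite plane.

\begin{de}
The \emph{width profile} $W(r)$, $r>0$, is the supremum of $\theta(y_1,y_2)$ over such pairs with $|y_1|=|y_2|=P$.
\end{de}

Since $\cos\theta\ge P^{-2}$, we have $W(r)\to0$ as $r\to0$.

\begin{lem}\label{lem:zero}
At every $p\in\Sigma$ we have $\lambda_1-\lambda_n\le\liminf_{r\to0}2W(r)/r^2$.
\end{lem}
\begin{proof}
Let $v$ be a unit eigenvector at $p$ with eigenvalue $\lambda$. The average of the two points $\exp_p(\pm sv)$ is $p+\frac{s^2}2(p+\lambda N)+O(s^4)$. It has norm $P$ for some $s=r+O(r^3)$. The eigenvalues $\lambda_1$ and $\lambda_n$ therefore give two points of $\cC$ of norm $P$ that differ by $\frac{r^2}2(\lambda_1-\lambda_n)N+O(r^4)$.
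\end{proof}

\begin{lem}\label{lem:W}
Let $\omega=\omega_H(\Lambda)$. If $\omega\le\rho/2$, then $W\le2\omega$. If $H=0$, then always $W\le\omega$.
\end{lem}
\begin{proof}
Take a pair with $|y_i|=P$ and angle $\theta>0$, labelled so that $q_1=y_1/P$ lies in the future of $q_2=y_2/P$. The inequalities \eqref{eq:hull} hold on $\Sigma$, hence on $\cC$. So $q_1$ and $q_2$ satisfy them with $\delta$ replaced by $\delta'=\arcsin(\sin\delta/P)\le\delta$. If $H=0$, the segment $[q_2,q_1]$ lies in $\ch_0(\Lambda)$ and we are done.

In general, the reverse triangle inequality gives
\[\tau:=\tau_-(q_2)\le\pi/2-\delta'-\theta.\]
Let $\gamma$ be the geodesic of (P4) through $q_2$, and let $e=\gamma(0)$. For $e'\in\pd_+\Omega$, the vector $e+e'$ pairs non-positively with all of $\Lambda$. It is therefore not spacelike, which means $-\pr{e,e'}\ge-1$. For $0<t\le\tau$ we have $\sin\tau\,\gamma(t)=\sin t\,q_2+\sin(\tau-t)\,e$, so
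\[-\pr{\gamma(t),e'}\ge-\frac{\sin t\sin\delta'+\sin(\tau-t)}{\sin\tau}.\]
Put $F_\delta(t)=(\cos t-\sin\delta)/\sin t$, which decreases on $(0,\pi/2]$ and vanishes at $\pi/2-\delta$. The right-hand side above equals $-\sin\delta$ exactly when $F_\delta(t)=F_{\delta'}(\tau)$. This equation has a solution $t_0<\pi/2-\delta$, and $t_0\le\tau$ because $F_\delta\le F_{\delta'}$.

Thus $\tau_+(\gamma(t_0))\le\pi/2+\delta$. Since $\tau_+$ decreases along $\gamma$, the segment $\gamma([t_0,\pi/2-\delta])$ lies in $\ch_H(\Lambda)$. Hence $t_0\ge\pi/2-\delta-\omega$, and
\[\theta\le\frac{\sin(\delta'+\theta)-\sin\delta'}{\cos(\delta'+\theta)}\le F_{\delta'}(\tau)=F_\delta(t_0)\le\frac{\sin(\delta+\omega)-\sin\delta}{\cos(\delta+\omega)}\le\frac{\rho\,\omega}{\rho-\omega}\le2\omega.\qedhere\]
\end{proof}

\section{The width controls the extrinsic curvature}\label{sec:upper}
\subsection{Differential inequalities}
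A \emph{barrier on $[0,R]$} is a function $\Psi\ge0$, continuous on $[0,R]$ and $C^2$ on $(0,R)$, such that $\limsup_{r\to R}W(r)\le\Psi(R)$. We associate with it the function
\[\kappa(r)=P^2\Psi'(r)/r.\]

\begin{pro}\label{pro:touch}
Let $\Psi$ be a barrier on $[0,R]$, and suppose that $W>\Psi$ somewhere in $(0,R)$. Then there are $r\in(0,R)$, $\theta\in(\Psi(r),\pi/2)$ and $t_1,t_2\in(-1/r,1/r)$ with
\[t_1-t_2=\kappa(r),\qquad t_1\ge0,\qquad t_2\le h,\]
such that, for $b_i=hP\sqrt{1-r^2t_i^2}-r^2t_i$,
\begin{align}
(1+b_1b_2)\tan\theta&\le b_2-b_1,\label{eq:I}\\
n(\theta+b_1-b_2)&\le P^2r\kappa'+r^2(\kappa+t_1^3-t_2^3),\label{eq:II}\\
\theta&\le r^2\kappa+\frac{r^2}{h\rho^2}\qquad\text{if }h>0.\label{eq:III}
\end{align}
\end{pro}
\begin{proof}
\step{1}{The maximum is attained}
Take pairs $(y_1^j,y_2^j)$ of common norm $\sqrt{1+r_j^2}$ along which $\theta-\Psi(r_j)$ tends to $\sup_{(0,R)}(W-\Psi)>0$. We may assume that the radii converge to $r$ and the angles to $\theta$. Then $0<r<R$ and $\Psi(r)<\theta<\pi/2$. Apply time-preserving isometries so that the pairs converge to a pair $(y_1,y_2)$ spanning a negative definite plane $\Pi$, with $(y_2,y_1)$ positively oriented.

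The translated boundaries subconverge to a $1$-Lipschitz graph on which $\pr{\cdot,y_i}\le0$. This graph is admissible, for antipodal null vectors $\pm\xi$ on it would lie in the positive definite space $\Pi^\perp$. By (P3) and Lemma~\ref{lem:rep}, the pair $(y_1,y_2)$ lies in the hull of a limit $H$-hypersurface.

Any pair of equal norms in the limit hull is a limit of pairs of equal norms in the translated hulls: approximate both vectors, then add a small boundary vector to the shorter one. So, after renaming the limit $\Sigma$, the pair $(y_1,y_2)$ is a local maximum of
\[F=\theta(y_1,y_2)-\Psi\big(\sqrt{|y_1|^2-1}\big)\]
on $\cC\times\cC$, subject to the constraint $|y_1|=|y_2|$.

\step{2}{First variation}
The set $\cC\times\cC$ is convex. Adding a vector of $\Lambda$ to $y_1$ or to $y_2$ changes $|y_1|-|y_2|$ to first order with either sign. So the Lagrange multiplier rule applies: there is $t_2\in\R$ such that the differential of
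\[\cL=F-\frac{t_2}{P}(|y_1|-|y_2|)\]
is non-positive on $\cC\times\cC-(y_1,y_2)$. Put $t_1=t_2+\kappa$, and define $E_i,X_i$ from $y_i,t_i$ as in Lemma~\ref{lem:key}. Then
\[d\cL(w_1,w_2)=-\pr{w_1,E_1}+\pr{w_2,E_2}.\]
Thus Lemma~\ref{lem:key} applies to $y_1$ with $\varepsilon=1$ and to $y_2$ with $\varepsilon=-1$, and gives $\sigma_i,Y_i,\cM_i$. From \eqref{eq:trace} we get $t_1\ge h\sigma_1\ge0$ and $t_2\le h\sigma_2\le h$. Note that $b_i=t_i-P^2(t_i-h\sigma_i)$.

\step{3}{Second variation}
The function $F(Y_1(w_1),Y_2(w_2))$ has a local maximum at $0$ on the regular hypersurface $|Y_1|=|Y_2|$. Hence
\begin{equation}\label{eq:second}
\hess\cL(w_1,w_2)\le\cM_1(w_1)+\cM_2(w_2)
\end{equation}
whenever $w_i\in E_i^\perp$ and $\pr{w_1,y_1}=\pr{w_2,y_2}$. Here $\hess\cL(w_1,w_2)$ is the second derivative of $\cL$ along the line $(y_1+sw_1,y_2+sw_2)$.

First take $w_i=c_iv$, with $v\in\Pi^\perp$ a unit vector and $c_i\in\R$. Along the line, $|y_i|^2=P^2-c_i^2s^2$ and $-\pr{y_1,y_2}=P^2\cos\theta-c_1c_2s^2$. This gives
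\begin{equation}\label{eq:hessU}
P^2\hess\cL=\frac{2c_1c_2-(c_1^2+c_2^2)\cos\theta}{\sin\theta}+t_1c_1^2-t_2c_2^2.
\end{equation}
Sum \eqref{eq:second} over an orthonormal basis of $\Pi^\perp$ and use \eqref{eq:trace}. We obtain
\[(b_1-\cot\theta)c_1^2+\frac{2c_1c_2}{\sin\theta}-(b_2+\cot\theta)c_2^2\le0\qquad\text{for all }c_1,c_2.\]
Therefore $(\cot\theta-b_1)(\cot\theta+b_2)\ge1+\cot^2\theta$, which is \eqref{eq:I}.

Next take $w_i=rX_i$. In polar coordinates $(P_i,\theta_i)$ on $\Pi$ we have, at $s=0$,
\[\dot P_i=r,\qquad\dot\theta_i=\frac{rt_i}P,\qquad\ddot P_i=\frac{r^2t_i^2}P,\qquad\ddot\theta_i=-\frac{2r^2t_i}{P^2}.\]
Moreover $d\Psi/dP=\kappa/P$ and $d^2\Psi/dP^2=\kappa'/r-\kappa/P^2$. Hence
\[P^2\hess\cL=-P^2r\kappa'-r^2(\kappa+t_1^3-t_2^3).\]
Add this instance of \eqref{eq:second} to the $n$ previous ones with $c_1=c_2=1$. For these values, the fraction in \eqref{eq:hessU} equals $2\tan(\theta/2)\ge\theta$. Now \eqref{eq:trace} gives \eqref{eq:II}.

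\step{4}{Semi-convexity}
Let $h>0$ and $\nu=1/h$. By Lemma~\ref{lem:ric}, Lemma~\ref{lem:semi} applies. Its inequality is affine in $x$, so it holds for $x=y_2$. Write $y_1$ as in \eqref{eq:rep}. By Lemma~\ref{lem:key}(1),
\[-\pr{y_2,E_1}-(t_1+\nu\sigma_1)\pr{y_2,a_i}\ge\nu\sigma_1.\]
Average over $i$, using $t_1\ge0$ and $\pr{y_2,\xi}\le0$. Since $\pr{y_2,E_1}=\sin\theta+t_1\cos\theta$ and $\sigma_1\le1$, we find
\[\sin\theta\le t_1r^2\cos\theta+\nu\sigma_1(P^2\cos\theta-1)\le(t_1+\nu)r^2\cos\theta.\]
Finally $t_1+\nu\le\kappa+h+1/h=\kappa+1/(h\rho^2)$, which proves \eqref{eq:III}.
\end{proof}

\begin{lem}\label{lem:simple}
There is an absolute constant $C_0\ge1$ with the following property. If, in Proposition~\ref{pro:touch}, $r\le\rho/(4C_0)$ and $0\le\Psi'(r)\le1/(4C_0)$, then
\begin{align}
\theta&\le r\Psi'\,(1+C_0r/\rho)+C_0h\rho^2(\Psi')^2,\label{eq:I'}\\
-\kappa'&\le C_0\,r\kappa\,(n\rho^{-2}+H\kappa+\kappa^2).\label{eq:II'}
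\end{align}
\end{lem}
\begin{proof}
All constants in this proof are absolute. Put $u=r/\rho$, $S=r\kappa=P^2\Psi'$ and $\epsilon=u+S$. These are as small as we wish, and $r\le u$, $rh\le u$, $h\rho\le1$. We have $|t_i|\le h+\kappa$, so $r|t_i|\le\epsilon$, and also $t_1+t_2\le2h+\kappa$. Hence
\begin{align*}
b_2-b_1&=r^2\kappa\Big(1+\frac{hP(t_1+t_2)}{\sqrt{1-r^2t_1^2}+\sqrt{1-r^2t_2^2}}\Big)\\
&\le\rho^{-2}rS\,(1+Ch^2\rho^2\epsilon^2)+ChS^2.
\end{align*}
Also $b_i=h+O(h\epsilon^2+r\epsilon)$, so
\[\rho^2(1+b_1b_2)=1+O(u+h^2\rho^2S^2).\]
Inequality \eqref{eq:I} therefore gives $\theta\le rS(1+Cu+Ch^2\rho^2S^2)+Ch\rho^2S^2$. This implies \eqref{eq:I'}, because $rS\cdot h^2\rho^2S^2\le h\rho^2S^2$ and $P^2\le1+u^2$.

The same estimate gives $b_2-b_1\le Cr^2\kappa(\rho^{-2}+h\kappa)$. Moreover $t_1^3-t_2^3\le6\kappa(h^2+\kappa^2)$. Substituting in \eqref{eq:II} and discarding $\theta>0$ gives \eqref{eq:II'}.
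\end{proof}

\subsection{The main estimate}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first inequality holds because $\lambda_n\le h\le\lambda_1$. Let $c\le1/2$ be a small absolute constant, to be fixed below. If $\omega\ge c\rho$, then $\rho^{-2}(\sqrt n\,\omega+H\omega^2)\ge c^2(\sqrt n+H)$, and Lemma~\ref{lem:ric} concludes. If $\omega=0$, we conclude by Lemmas~\ref{lem:zero} and~\ref{lem:W}. So assume $0<\omega<c\rho$. Then $W\le2\omega$. Put
\[w=16C_0\,\omega/\rho,\qquad\ell=h\rho^2w,\qquad A=2(C_0+3),\qquad w_1=Aw.\]
We choose $c$ so that $w_1\le1/(32C_0)$.

\step{1}{Large scales}
We claim that $W(r)\le w(r+C_0\ell)$ for all $r>0$. Let $R=\rho/(4C_0)$. Since $wR=4\omega$, the claim is clear for $r\ge R$. On $[0,R]$ take
\[\Psi=wr(1-C_0r/\rho)+C_0w\ell.\]
This is a barrier, since $\Psi(R)\ge3\omega$. Moreover $\Psi'=w(1-2C_0r/\rho)\in[0,w]$, so the right-hand side of \eqref{eq:I'} is at most $\Psi(r)$. This is incompatible with $\theta>\Psi(r)$. By Proposition~\ref{pro:touch}, $W\le\Psi$ on $(0,R)$.

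\step{2}{Intermediate scales}
We claim that $W(r)\le w_1r$ for all $r>0$. For $r\ge\ell$ this follows from Step~1, so assume $h>0$. Note that $\ell\le1$. On $[0,\ell]$ take
\[\Psi=w\,(As-2s^2/\ell),\qquad s=r/P.\]
Here $s\le r\le\sqrt2\,s$. Hence $\Psi\ge0$ and $\Psi(\ell)\ge(C_0+2)w\ell$, so $\Psi$ is a barrier. Since $r^2\kappa=s\,d\Psi/ds$, the right-hand side of \eqref{eq:III} equals
\[\Psi-2ws^2/\ell+wr^2/\ell\le\Psi.\]
As before, $W\le\Psi\le w_1r$ on $(0,\ell)$.

\step{3}{Small scales}
Let $c_1=1/(32C_0)$ and $R=c_1\min\{\rho/\sqrt n,\ 1/(Hw_1)\}$. On $[0,R]$ define
\[\kappa(r)=\frac{4w_1}R\Big(2-\frac{r^2}{R^2}\Big),\qquad\Psi(r)=\int_0^r\frac{t\,\kappa(t)}{1+t^2}\,dt.\]
Then $\Psi(R)\ge w_1R$, so $\Psi$ is a barrier by Step~2. Also $0\le\Psi'\le8w_1$, $\kappa\le8w_1/R$ and $-\kappa'\ge r\kappa/R^2$. If \eqref{eq:II'} held at some $r$, we would get
\[1\le C_0\big(nR^2\rho^{-2}+8Hw_1R+64w_1^2\big)\le C_0(8c_1+65c_1^2),\]
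which is false. Hence $W\le\Psi$ on $(0,R)$, and Lemma~\ref{lem:zero} gives
\[\lambda_1-\lambda_n\le\kappa(0)=\frac{8w_1}R\le\frac8{c_1}\Big(\frac{\sqrt n\,w_1}\rho+Hw_1^2\Big).\]
Since $w_1$ is an absolute multiple of $\omega/\rho$, this is the required estimate.
\end{proof}

\subsection{Maximal hypersurfaces}
\begin{proof}[Proof of Theorem~\ref{thm:max}]
Ishihara's bound $\tr B^2\le n$ \cite{Ish88} gives $\lambda_1-\lambda_n\le\sqrt{2n}$. This settles the case $\omega_0^2\ge\frac{n+1}{3n+5}$. Otherwise, pick $\omega>\omega_0$ with $\omega^2\le\frac{n+1}{3n+5}$, and set
\[\epsilon=\frac2{3(n+1)},\qquad a=\omega\sqrt{1+\epsilon},\qquad\Psi=\frac{as^2}{\sqrt{s^2+\epsilon}},\qquad s=\frac rP.\]
Then $a^2\le1/3$, and $\Psi\to\omega$ as $r\to\infty$. By Lemma~\ref{lem:W}, $\Psi$ is a barrier on $[0,R]$ for all large $R$.

Suppose that $W>\Psi$ somewhere. In Proposition~\ref{pro:touch} we have $t_2\le0\le t_1$, so $t_1^3-t_2^3\le\kappa^3$. Also $b_2-b_1=r^2\kappa=s\Psi_s$ and $\kappa=(1-s^2)\Psi_s/s$. Thus \eqref{eq:II} and $\theta>\Psi$ give
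\[n(s\Psi_s-\Psi)>\Psi_s/s-(1-s^2)\Psi_{ss}-\Psi_s^3/s.\]
Multiply by $(s^2+\epsilon)^{5/2}/(a\epsilon s^2)$ and put $x=s^2/\epsilon$. The inequality becomes
\[n\epsilon(x+1)>x+4+\epsilon(2-x)-a^2\frac{(x+2)^3}{(x+1)^2}.\]
Since $(x+2)^3\le(x+8)(x+1)^2$, the right-hand side is at least $(\frac23-\epsilon)x+\frac43=n\epsilon x+\frac43$. This is a contradiction, as $n\epsilon<1$. So $W\le\Psi$, and Lemma~\ref{lem:zero} gives $\lambda_1-\lambda_n\le2a/\sqrt\epsilon=\sqrt{6n+10}\,\omega$. Let $\omega\searrow\omega_0$.
\end{proof}

\section{Optimality of the estimate}\label{sec:sharp}
The examples are rotational hypersurfaces with two principal curvatures. These are well known (see for instance \cite{Per21}); what we need is an estimate of their width. Split $\R^{n,2}=\R^{n-1,1}\oplus\R^{1,1}$, where $\R^{1,1}$ has coordinates $(x_n,x_{n+2})$. Let $\hyp^{n-1}\subset\R^{n-1,1}$ be the sheet $x_{n+1}>0$.

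\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put
\[a_0=\frac1{128\rho^2}\max\Big\{\frac\omega{\sqrt n},\ h\omega^2\Big\}.\]
Since $\omega\le\pi\rho/2$, we have $a_0\le\max\{h/2,\,1/\sqrt{2n}\}$.

\step{1}{The hypersurface}
Let $f_0=(1+(h-a_0)^2)^{-1/2}$. For $f\ge f_0$ define
\[a=a_0(f_0/f)^n,\qquad\mu=h-a,\qquad\lambda=h+(n-1)a,\qquad V=f^2(1+\mu^2)-1.\]
The bound on $a_0$ gives $\frac14\le\rho^2(1+\mu^2)\le2$, and also
\[-\frac{d}{da}\ln(1+V)=\frac2{na}+\frac{2(h-a)}{1+\mu^2}\ge\frac1{na}+\frac h{1+\mu^2}\ge\frac1{na_0}+\frac{h\rho^2}2=:\Gamma.\]
Thus $dV/df>0$ and $V\ge\Gamma(a_0-a)$. Let $f(s)$ solve $f''=\frac12\,dV/df=f(1+\lambda\mu)$ with $f(0)=f_0$ and $f'(0)=0$. Then $f'^2=V$, and $f$ is even, defined on all of $\R$ and proper. Set
\[\beta(s)=\int_0^s\frac{na}{f(1+\mu^2)}\,ds,\qquad E=(\sinh\beta,\cosh\beta),\qquad F=(\cosh\beta,\sinh\beta),\]
\[x(p,s)=fp+\frac{f'F-\mu E}{\sqrt{1+\mu^2}},\qquad p\in\hyp^{n-1}.\]
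Differentiating gives $\pd_sx=f'p+f\sqrt{1+\mu^2}\,F$. So $x$ is an immersion in $\hyp^{n,1}$ with the complete metric $ds^2+f^2g_{\hyp^{n-1}}$, and is therefore a proper embedding. Its normal is $N=\sqrt{1+\mu^2}\,E+\mu x$. The principal curvatures are $\lambda$ along $\pd_s$ and $\mu$ along $\hyp^{n-1}$. We obtain an $H$-hypersurface with
\[\|B_0\|_{C^0}=(n-1)a_0\ge\frac1{512\rho^2}\big(\sqrt n\,\omega+H\omega^2\big).\]
Its boundary $\Lambda$ consists of $\pd_\infty\hyp^{n-1}$ and the rays through $p+(\pm\cosh m,\sinh m)$, where
\[m=\beta(+\infty)=\int_0^{a_0}\frac{da}{(1+\mu^2)\sqrt V}\le8\rho^2\sqrt{a_0/\Gamma}.\]
Hence $m^2\le\min\{64n\rho^4a_0^2,\ 128\rho^2a_0/h\}\le\omega^2$.

\step{2}{The width}
Define $\epsilon\in(0,m]$ by $\sin\epsilon=\tanh m$. A point of $\ch_0(\Lambda)$ has the form $q=kp+(x_n,x_{n+2})$, with $p\in\hyp^{n-1}$, $k>0$ and $x_{n+2}\ge|x_n|\sin\epsilon$. Then
\[k=\sqrt{1+x_n^2-x_{n+2}^2}\le1+x_{n+2}\cot\epsilon.\]
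The point $e=\sin\epsilon\,p-\cos\epsilon\,e_{n+2}$ pairs non-positively with $\Lambda$, and
\[0\le-\pr{q,e}=k\sin\epsilon-x_{n+2}\cos\epsilon\le\sin\epsilon.\]
As $e$ lies below the plane $x_{n+2}=0$, it is in the past of $q$, at distance at least $\pi/2-\epsilon$. On the other hand, no point of $\ch_0(\Lambda)$ is at distance more than $\pi/2$ from $e$. By the reverse triangle inequality, timelike curves in $\ch_0(\Lambda)$ starting at $q$ towards the future have length at most $\epsilon$. Therefore $\omega_H\le\omega_0\le\epsilon\le\omega$.
\end{proof}

\section{Application I: sectional curvature}\label{sec:sect}
From now on $H$ has either sign. By the Gauss equation, a tangent plane has curvature $-1-\mu_1\mu_2$, where $\mu_1,\mu_2\in[\lambda_n,\lambda_1]$ are the eigenvalues of the second fundamental form restricted to it.

\begin{proof}[Proof of Corollary~\ref{cor:neg}]
If $\omega_H\le c\rho/\sqrt n$ with $c\le1$, Theorem~\ref{thm:main} gives $\|B_0\|\le2Cc/\rho$. For small $c$ it follows that
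\[K_\Sigma\le-\rho^{-2}+2|h|\,\|B_0\|+\|B_0\|^2\le-\tfrac12\rho^{-2}.\]
If $H=0$, then $K_\Sigma\le-1+(\lambda_1-\lambda_n)^2/4$, and Theorem~\ref{thm:max} applies.
\end{proof}

\subsection{Planes of positive curvature}
Split $\R^{n,2}=\R^{n-2,1}\oplus\R^{2,1}$, where $\R^{2,1}$ has coordinates $(x_{n-1},x_n,x_{n+2})$. Let $D$ be a compact convex subset of the closed Klein disc of $\R^{2,1}$ that meets the open disc. Let $\Lambda_D$ be the set of null rays satisfying
\begin{equation}\label{eq:LD}
x_{n+1}\ge0,\qquad x_{n+2}=\max_{k\in D}\,(k_1x_{n-1}+k_2x_n).
\end{equation}
This is an upper envelope of boundaries of totally geodesic spacelike hypersurfaces, and it is admissible. The map $D\mapsto\Lambda_D$ is continuous and $\mathrm{SO}_0(2,1)$-equivariant. It sends the convex hull of $D\cup D'$ to the upper envelope of $\Lambda_D$ and $\Lambda_{D'}$.

\begin{pro}\label{pro:triangle}
Let $n\ge3$, $H\in\R$, and let $D$ be an ideal triangle. Then the $H$-hypersurface bounded by $\Lambda_D$ has a tangent plane of positive sectional curvature.
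\end{pro}
\begin{proof}
Suppose not. All ideal triangles are congruent, so the $H$-hypersurface of every ideal triangle is non-positively curved.

\step{1}{A degenerating family}
Choose $\alpha\in(0,\pi/2)$ with $H=\cot\alpha-(n-1)\tan\alpha$. With $\hyp^{n-1}\subset\R^{n-1,1}$ as in Section~\ref{sec:sharp}, consider
\[\Sigma_0=\{\cos\alpha\,p+\sin\alpha\,q(s)\},\qquad p\in\hyp^{n-1},\quad q(s)=\sinh s\,e_n+\cosh s\,e_{n+2}.\]
Its normal is $N=-\sin\alpha\,p+\cos\alpha\,q$. Its principal curvatures are $\cot\alpha$ along $\pd_s$ and $-\tan\alpha$ along $\hyp^{n-1}$. It is the $H$-hypersurface bounded by $\Lambda_{D_0}$, for the diameter $D_0=\{0\}\times[-1,1]$.

Let $\eta=e_{n+2}-e_n$. For $z\in\R^{n-1,1}$, consider the commuting Killing fields
\[Z_z(x)=\pr{x,\eta}z-\pr{x,z}\eta,\]
and their time-one flows $T_z$. The normal component of $Z_z$ on $\Sigma_0$ is $-\pr{Z_z,N}=-e^s\pr{z,p}$. We have $\pr{Z_z,Z_z}=\pr{x,\eta}^2\pr{z,z}$. If $z$ is timelike with $z_{n+1}>0$, the field $Z_z$ is causal and nowhere zero, and it is future-directed on $\Sigma_0$, hence everywhere. By continuity, $T_z$ moves points weakly to the future for every causal $z$ with $z_{n+1}>0$.

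The maps $T_{\pm\varepsilon e_{n-1}}$ are parabolic elements of $\mathrm{SO}_0(2,1)$ fixing an endpoint of $D_0$. So the two images of $D_0$ span an ideal triangle $D_\varepsilon$. Let $\Sigma_\varepsilon$ be its $H$-hypersurface. By (P2), $\Sigma_\varepsilon$ lies weakly in the future of both $T_{\pm\varepsilon e_{n-1}}\Sigma_0$.

For $a\in\R$, put $z_a=\cosh a\,e_{n+1}+\sinh a\,e_1$. Since $n\ge3$, the vectors $z_a\pm e_{n-1}$ are null. Hence $T_{\varepsilon z_a}\Sigma_0$ lies weakly in the future of both $T_{\pm\varepsilon e_{n-1}}\Sigma_0$, and so of $\Sigma_\varepsilon$, again by (P2).

\step{2}{Linearization}
By (P3), over any compact subset of $\Sigma_0$ the hypersurface $\Sigma_\varepsilon$ is eventually the normal graph of a function $f_\varepsilon$, and $f_\varepsilon\to0$ smoothly. By Step~1, $f_\varepsilon=O(\varepsilon)$ locally. Subtracting the mean curvature equations of $\Sigma_\varepsilon$ and $\Sigma_0$ gives a linear elliptic equation for $f_\varepsilon$ with smoothly converging coefficients. So a subsequence of $f_\varepsilon/\varepsilon$ converges smoothly on compact sets to a function $f$. The first variation of the shape operator is
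\[\dot B=\hess f-f(\Id+B^2),\qquad\text{and}\qquad\tr\dot B=0.\]
The comparisons of Step~1, optimized over $a$, become
\begin{equation}\label{eq:squeeze}
|p_{n-1}|\le e^{-s}f(p,s)\le\sqrt{p_{n+1}^2-p_1^2}.
\end{equation}
Let $v$ be a unit vector tangent to $\hyp^{n-1}$, and let $\tau$ be the unit vector along $\pd_s$. The plane they span has curvature $0$ in $\Sigma_0$, and non-positive curvature in $\Sigma_\varepsilon$. Differentiating the Gauss equation gives
\begin{equation}\label{eq:lin}
\cot\alpha\;g(\dot Bv,v)\ge\tan\alpha\;g(\dot B\tau,\tau).
\end{equation}

\step{3}{Averaging}
The conditions $\tr\dot B=0$, \eqref{eq:squeeze} and \eqref{eq:lin} are convex in $f$, and invariant under $f\mapsto e^{-a}f(p,s+a)$. So they hold for
\[f^T(p,s)=\frac1T\int_0^Te^{-a}f(p,s+a)\,da.\]
By elliptic estimates, they also hold for a subsequential limit of $f^T$ as $T\to\infty$. By \eqref{eq:squeeze}, $(\pd_s-1)f^T\to0$. Hence the limit has the form $e^s\varphi(p)$.

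For this function $g(\dot B\tau,\tau)=0$. The restriction of $\dot B$ to $T\hyp^{n-1}$ is then traceless, and non-negative by \eqref{eq:lin}, so it vanishes. This means $\hess\varphi=\varphi\,\Id$ on $\hyp^{n-1}$. Thus $\varphi$ is the restriction of a linear form on $\R^{n-1,1}$.

By homogeneity, the bounds \eqref{eq:squeeze} for $\varphi$ extend to the null cone. They give $\varphi(e_{n+1}\pm e_1)=0$ and $\varphi(e_{n+1}\pm e_{n-1})=1$. So $\varphi(e_{n+1})$ equals both $0$ and $1$, a contradiction.
\end{proof}

\subsection{Compact examples}
We now fold a Gromov--Thurston manifold \cite{GT87} into $\hyp^{n,1}$ as in \cite{MST23}. We give the details because we need control of the limit set.

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $\mathcal U$ be the set of admissible boundaries whose $H$-hypersurface has a positively curved plane. It is open by (P3) and non-empty by Proposition~\ref{pro:triangle}. This proves (1).

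\step{1}{The local model}
An ideal triangle is a limit of right-angled hexagons with three short sides. So $\Lambda_D\in\mathcal U$ for some right-angled hexagon $D$. Let $u_j\in\R^{2,1}$, $j\in\Z/6$, be the outer unit normals to its sides, so that $\pr{u_j,u_{j+1}}=0$. In $\hyp^{n,1}$, the conditions \eqref{eq:LD} define an entire achronal graph $\cS$ with boundary $\Lambda_D$. It is the union of the six sets
\[Q_j=\hyp^{n,1}\cap\{y+\alpha u_j+\beta u_{j+1}:\ y\in\R^{n-2,1},\ y_{n+1}>0,\ \alpha,\beta\ge0\}.\]
Each $Q_j$ is a right-angled wedge in a totally geodesic copy of $\hyp^n$.

\step{2}{A compact piece}
The form $x_1^2+\dots+x_n^2-\sqrt2\,x_{n+1}^2$ over $\Z[\sqrt2]$ defines a cocompact lattice of isometries of $\hyp^n$. It contains the reflections $\sigma_0,\sigma_1$ in two orthogonal hyperplanes through a point $o$. Fix $R>0$. By Selberg's lemma and residual finiteness, the lattice has a torsion-free, orientation-preserving normal subgroup $\Gamma$ of finite index whose non-trivial elements move $o$ by more than $2R$.

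Every reflection in $\Gamma\rtimes\langle\sigma_0,\sigma_1\rangle$ lies in a coset $\Gamma\sigma_i$; give its mirror the colour $i\in\Z/2$. Point stabilizers embed in $\langle\sigma_0,\sigma_1\rangle\cong(\Z/2)^2$. So two mirrors that meet are orthogonal and have different colours. Only the mirrors of $\sigma_0$ and $\sigma_1$ meet the ball $B(o,R)$.

Take a closed chamber of this mirror arrangement containing $o$, and let $V$ be its quotient by its stabilizer in $\Gamma$. Then $V$ is a compact hyperbolic manifold with totally geodesic faces of two colours, and with right-angled corners where the colours meet.

\step{3}{Folding}
Take copies $V_j$ of $V$, $j\in\Z/6$, and glue $V_{j-1}$ to $V_j$ along the faces of colour $j\bmod2$. We obtain a closed manifold $M$. It has isometric charts into $\cS$ that send $V_j$ into $Q_j$ and respect the labels of the faces.

The transition maps extend uniquely to time-preserving isometries of $\hyp^{n,1}$. Indeed, an isometry between open subsets of one wedge has a unique such extension. If it preserves a face, or the corner with its two faces, the extension preserves the normal directions to that stratum. It therefore agrees with the transition map on the adjacent wedges.

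We obtain an equivariant developing map from $\widetilde M$ to the universal cover $\hyp^n\times\R$ of $\hyp^{n,1}$. Its projection to $\hyp^n$ is a local homeomorphism that does not decrease lengths. Since $\widetilde M$ is complete, this projection is a homeomorphism. So the image is an entire achronal graph $\cS_R$. It descends to a Cauchy hypersurface, homeomorphic to $M$, of a maximal globally hyperbolic Anti-de Sitter manifold, namely the quotient of its invisible domain \cite[\S3]{MST23}.

By Step~2, we can normalize $\cS_R$ so that it contains the ball of radius $R$ in $\cS$ about a fixed point of the corner. All these graphs are $1$-Lipschitz on the closed hemisphere. Hence $\cS_R\to\cS$ uniformly as $R\to\infty$, and $\pd_\infty\cS_R\in\mathcal U$ for large $R$. By uniqueness, the $H$-hypersurface with this boundary is invariant under the holonomy. It descends to the compact Cauchy hypersurface required in (2).
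\end{proof}

\section{Application II: Teichm\"uller theory}\label{sec:teich}
Let $n=2$, and let $\Lambda\subset\pd_\infty\hyp^{2,1}$ be the graph of a quasi-symmetric homeomorphism $\phi$. We use three known facts.
\begin{itemize}
\item The landslide $\Phi_\vartheta$ is $\mathcal G_r\circ\mathcal G_l^{-1}$, where $\mathcal G_l,\mathcal G_r\colon\Sigma\to\hyp^2$ are the components of the Gauss map of the $H$-surface bounded by $\Lambda$, with $\vartheta=\pi/2-\delta$ \cite{BS18}, \cite[\S7.3]{Tre25}.
\item These two maps pull the hyperbolic metric back to the metrics
\[g_\pm=g\big((\Id\pm jB)\,\cdot,(\Id\pm jB)\,\cdot\big),\]
where $j$ is the complex structure of $\Sigma$ \cite{KS07}.
\item One has $\tan\omega_0(\Lambda)\le\sinh(\|\phi\|_{cr}/2)$ \cite[Proposition 3.A]{Sep19}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:land}]
We have $\sin\vartheta=\rho$ and $\omega_H\le\omega_0\le\|\phi\|_{cr}/2$. If $\|\phi\|_{cr}\le\eta\rho$ with $\eta\le1$, Theorem~\ref{thm:main} gives
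\[\lambda_1-\lambda_2\le2C\rho^{-2}\|\phi\|_{cr}\le2C\eta/\rho.\]
For small $\eta$, it follows that
\[1+\lambda_1\lambda_2=\rho^{-2}-(\lambda_1-\lambda_2)^2/4\ge\rho^{-2}/2.\]
In a principal frame, $g_\pm$ has diagonal entries $1+\lambda_i^2$ and off-diagonal entries $\pm(\lambda_1-\lambda_2)$. The eigenvalues of $g_+^{-1}g_-$ are $k^{\pm1}$, where $k$ is the pointwise dilatation of $\Phi_\vartheta$. Computing the trace, we find
\[\sinh\Big(\frac{\ln k}2\Big)=\frac{\lambda_1-\lambda_2}{1+\lambda_1\lambda_2}\le4C\|\phi\|_{cr}.\]
Hence $\ln\mathcal K(\Phi_\vartheta)\le8C\|\phi\|_{cr}$.
\end{proof}

\end{document}
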